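# Localization Thresholds of a Helical Aubry–André Chain with Fibonacci Winding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the localization regimes of the infinite helical Aubry–André chain, in which a hop of range $N$ joins consecutive turns. Exact diagonalization has suggested that a Fibonacci $N$ removes the mixed regime and restores the Aubry–André transition. We prove that the opposite happens in the thermodynamic limit. At any fixed potential strength $\Delta$, a sufficiently large Fibonacci winding leaves no localized state. The fraction of localized states rises from 0 to 1 on the scale $\Delta\asymp\log N/\log\log N$, and localization becomes complete only on the scale $\Delta\asymp N/\log N$. Both scales are established by matching upper and lower bounds. In contrast, for a set of windings of density one, $\Delta\ge(\log N)^5$ already localizes every state.

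## 1 Introduction

Disorder can trap a quantum particle [1], and so can a deterministic incommensurate potential. In the Aubry–André (AA) chain with hopping $J$ and potential strength $\Delta$, the whole spectrum turns from extended to localized at $\Delta=2J$ [2,3]. Longer hops generally replace this transition by a mixed regime that contains both kinds of states [4].

Yildiz and Tanatar [5] added one hop of range $N$, which describes tunneling between the turns of a helix. From participation ratios on 2584 sites they concluded that a Fibonacci $N$ suppresses the mixed regime and keeps the transition near $\Delta=2J$. A later numerical study with Hetényi [6], at half filling, found that the critical potential peaks at $N=55$ within $40\le N\le60$. It attributed the peak to the nearly equal energies joined by the long hop. Neither work gives a growth law in $N$.

Rigorous results guarantee localization above some threshold that depends on the hopping [7–9]. There are also explicit criteria for trigonometric polynomials [10], and Herman's bound [11] excludes localization when $\Delta$ is below twice the longest hop amplitude. These results do not determine how the threshold depends on $N$. The mechanisms closest to ours appear in Bourgain's two-frequency examples [12], in the adiabatic theory of Fedotov and Klopp [13], and in the separation of adiabatic from diabatic AA gaps in Ref. [14].

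In this work we find the order of growth of the two thresholds that enclose the mixed regime. We also show that Fibonacci windings are much harder to localize than typical ones. All results are analytical.

## 2 Model and Approach

We take the Hamiltonian of Ref. [5] on the infinite chain and include a phase $\phi$:
$$
(H_\phi\psi)_n=-J(\psi_{n+1}+\psi_{n-1})-J_N(\psi_{n+N}+\psi_{n-N})+\Delta\cos(2\pi\theta_n)\psi_n,\qquad \theta_n=\phi+n\beta .
$$
Here $\beta=(\sqrt5-1)/2$, and $J,J_N>0$ are fixed. Constants $c,C>0$ may depend on $J$ and $J_N$, but not on $N$ or $\Delta$.

For a real number, $\|\cdot\|$ denotes the distance to the nearest integer. We often use $\|n\beta\|\ge1/(3|n|)$ for $n\neq0$. Put $\epsilon=\|N\beta\|$, and call $N$ *commensurate* if $\epsilon\le N^{-1/2}$. Fibonacci numbers are commensurate, with $\epsilon\asymp1/N$.

We write $H_\phi=-(\Delta/2)h_{\phi+1/2}$. The operator $h_\phi$ has potential $2\cos2\pi\theta_n$ and positive hops
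$$
a=2J/\Delta,\qquad b=2J_N/\Delta,\qquad \tau:=\max(a,b).
$$
Its Aubry dual is
$$
(\hat h_xu)_m=u_{m+1}+u_{m-1}+v(x+m\beta)u_m,\qquad v(x)=2a\cos2\pi x+2b\cos2\pi Nx .
$$
Define the transfer matrices
$$
A(x)=\begin{pmatrix}E-v(x)&-1\\1&0\end{pmatrix},\qquad A_m(x)=A(x+(m-1)\beta)\cdots A(x).
$$
Let $\gamma(E,t)$ be their Lyapunov exponent on the line $\operatorname{Im}x=t$, and let $\gamma(E)=\gamma(E,0)$. For $f(x)=\sum_n\psi_ne^{2\pi inx}$, the equation $h_\phi\psi=E\psi$ becomes
$$
A(x)U(x)=e^{2\pi i\phi}U(x+\beta),\qquad U(x)=\big(f(x),\,e^{-2\pi i\phi}f(x-\beta)\big)^T. \tag{1}
$$

We use five known facts.

**(F1)** The operators $h_\phi$ and $\hat h_x$ share a phase-independent spectrum $\Sigma$ and an atomless density of states $\mathcal N$ with support $\Sigma$. The function $\gamma(E)=\int\log|E-E'|\,d\mathcal N(E')$ is continuous [15,16].

**(F2)** The function $\gamma(E,\cdot)$ is even, convex and piecewise linear. Its slopes lie in $2\pi\mathbb Z$ and have modulus at most $2\pi N$. If $E\in\Sigma$ and the right slope at $0$ vanishes, then $\gamma(E,t)=0$ near $t=0$, and $E$ is called *subcritical* [17]. Hence $E\in\Sigma$ is subcritical whenever $\gamma(E,t)<2\pi t$ for one $t>0$.

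**(F3)** Every $E\in\Sigma$ admits a phase $\phi$ and a solution of $h_\phi\psi=E\psi$ with $\psi_0=1$ and $|\psi_n|\le1$ [8, Theorem 3.3].

**(F4)** Let $\rho(E)=\frac12\mathcal N([E,\infty))$. If $E$ is subcritical and $2\rho(E)$ is Diophantine with respect to $\beta$, then (1) has nonzero analytic solutions for $\phi=\pm\rho(E)$. This combines almost reducibility [18] with Eliasson's theorem [19].

**(F5)** A superscript $0$ will refer to the AA case $b=0$. For every $a>0$, the spectrum $\Sigma^0$ is nowhere dense [20]. At complex energies outside $\Sigma^0$, the transfer matrices are uniformly hyperbolic and $\gamma^0>0$ [21].

In place of finite-size participation ratios, we use the fraction of localized states
$$
p=\int_0^1\langle\delta_0,P_\phi\delta_0\rangle\,d\phi ,
$$
where $P_\phi$ projects onto the span of the normalizable eigenvectors. *Complete localization* means that, for almost every $\phi$, there is a basis of exponentially decaying eigenvectors. *Extended* means belonging to the continuous spectrum. The next lemma is a standard form of duality [22,23].

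**Lemma 1.** *If $\gamma(E)>0$, then $E$ is not an eigenvalue of any $h_\phi$. For almost every $\phi$, the spectral subspace of the subcritical set $\Sigma_{\rm sub}$ is spanned by exponentially decaying eigenvectors. In particular,*
$$
\mathcal N(\Sigma_{\rm sub})\le p\le\mathcal N(\{\gamma=0\}). \tag{2}
$$

*Proof.* An eigenvector gives a nonzero $U\in L^2$ in (1). For almost every $x$, the vector $A_m(x)U(x)$ is then polynomially bounded as $m\to\pm\infty$. Oseledets' theorem forbids this when $\gamma>0$.

For the second statement, let $\Theta$ be the set of phases $\pm\rho(E)$ covered by (F4), and let $E(\theta)$ be the corresponding energy. Then $|\Theta|=\mathcal N(\Sigma_{\rm sub})$, and $h_\theta$ has an exponentially decaying eigenvector at $E(\theta)$.

For almost every $\phi$, the energies $E(\theta_n)$ with $\theta_n\in\Theta$ are distinct eigenvalues of $h_\phi$. By translation covariance, their total spectral weight at site $0$ has phase average
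$$
\int_\Theta\dim\ker(h_\theta-E(\theta))\,d\theta\ge\mathcal N(\Sigma_{\rm sub}).
$$
The right side is all the available weight. These eigenvalues are therefore almost surely simple, and they exhaust the subspace. ∎

## 3 Results and Discussion

**Theorem 1.** *The following statements hold for all sufficiently large commensurate $N$.*

**(a)** *Fix $\Delta_*$. Once $N\ge N_0(\Delta_*)$, the operator $H_\phi$ has no eigenvalue for any $\phi$ and any $0<\Delta\le\Delta_*$.*

**(b)** *For each $\delta>0$ there are $c_\delta,C_\delta>0$ such that, once $N\ge N_\delta$,*
$$
p\le\delta\ \text{ if }\ \Delta\le c_\delta\frac{\log N}{\log\log N},\qquad p\ge1-\delta\ \text{ if }\ \Delta\ge C_\delta\frac{\log N}{\log\log N}.
$$

**(c)** *If $\Delta\le c/(\epsilon\log\epsilon^{-1})$, a neighborhood of the ground-state energy contains no eigenvalue for any $\phi$, and so $p<1$. If $\Delta\ge C/(\epsilon\log\epsilon^{-1})$, localization is complete.*

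For Fibonacci $N$, the threshold in (c) has order $N/\log N$. Localized and extended states thus coexist throughout
$$
C\,\frac{\log N}{\log\log N}\le\Delta\le c\,\frac{N}{\log N}.
$$

**Theorem 2.** *For a set of windings $N$ of natural density one, localization is complete for all $\Delta\ge(\log N)^5$.*

The guiding picture is that, for commensurate $N$, the long hop acts in the dual chain as a slow modulation of period $1/\epsilon$. It sweeps the local energy through gaps of the AA spectrum. These gaps act as barriers in the dual chain, and this delocalizes the original chain.

### 3.1 Fixed potential strength

We prove that, along commensurate $N\to\infty$,
$$
\gamma(E)\longrightarrow\int_0^1\gamma^0(E-2b\cos2\pi y)\,dy>0, \tag{3}
$$
locally uniformly in $E\in\mathbb R$ and $a,b>0$. The integral is positive by (F5).

Again by (F5), there are arbitrarily small $s>0$ for which both points $E\pm2b\cosh2\pi s$ lie outside $\Sigma^0$. The ellipse $w(y)=E-2b\cos2\pi(y+is)$ meets the real axis only at these points. The AA transfer matrix at phase $x$ and energy $w(y)$ is therefore uniformly hyperbolic over the torus map $(x,y)\mapsto(x+\beta,y)$.

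Now replace this map by $(x,y)\mapsto(x+\beta,y+N\beta)$, and replace $x$ by $x+is/N$ in the matrix. Both changes tend uniformly to zero. By the cone criterion, hyperbolicity persists and the unstable direction converges uniformly.

The exponent $\gamma(E,s/N)$ is the average logarithmic expansion of this direction along the invariant circle $y=Nx$. These circles equidistribute on the torus, so
$$
\gamma(E,s/N)\to\int_0^1\gamma^0(w(y))\,dy .
$$
By (F2), $|\gamma(E,s/N)-\gamma(E)|\le2\pi s$. Letting $s\to0$ proves (3). The same argument applies along any convergent sequence of parameters $(E,a,b)$, which gives local uniformity.

Thus $\gamma>0$ on $\Sigma$ for $J_N\le\Delta\le\Delta_*$ and large $N$. For $\Delta<2J_N$, Herman's bound [11] gives $\gamma\ge\log b>0$. Lemma 1 now proves Theorem 1(a).

### 3.2 Extended states at the spectral edge

The ground-state energy corresponds to $E_0=\max\Sigma$. We show that, for small $b$ and $\epsilon\le b$,
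$$
\gamma(E_0)\ge\tfrac25\sqrt b-C\,\frac{\epsilon\log(1/b)}{\sqrt b}. \tag{4}
$$
The right side is positive when $b\ge C'\epsilon\log\epsilon^{-1}$. Continuity of $\gamma$, Lemma 1 and Section 3.1 then give the first half of Theorem 1(c). The proof of (4) bounds the pivots in a Gaussian elimination, and it uses the positivity of the hops.

**A set of sites near the potential maximum.** Choose $\nu=\pm N$ with $\nu\beta\equiv\epsilon\pmod 1$. Let $|k|$ be the smallest Fibonacci number with $\|k\beta\|\le\sqrt b/\pi$. Choose the sign of $k$ so that $k\beta\equiv-2\theta_*$, where $2\theta_*=\|k\beta\|$. Then
$$
\theta_*\asymp\sqrt b,\qquad |k|\le C/\sqrt b,\qquad |k|<N .
$$
The best-approximation property also gives $\|q\beta\|\ge2\theta_*/\beta>2\theta_*+\epsilon$ for $0<|q|<|k|$.

Represent phases in $[-\frac12,\frac12)$, and let $S=\{n:\theta_n\in[-\theta_*,\theta_*)\}$. For $n\in S$, define
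$$
n^+=\begin{cases}n+\nu,& n+\nu\in S,\\ n+\nu+k,&\text{otherwise.}\end{cases}
$$
This is a bijection of $S$ that always moves in the direction of $\nu$. The second case, which we call a jump, occurs with density $\epsilon$. The sites visited in a jump, by one long hop followed by $|k|$ short hops, lie outside $S$ until the last one.

Fix $E\in(E_0,3)$, and let $X$ be the restriction of $E-h_\phi$ to a long interval $\Lambda$. By (F1), $|\Lambda|^{-1}\log\det X\to\gamma(E)$ as $\Lambda$ grows.

**Sites outside $S$.** At $\phi=0$, a tent-shaped trial state on the sites $j\nu$ with $|j|\le b^{-1/4}$ gives $E_0\ge2+2b-Cb^{3/2}$.

We bound the short bonds by diagonal terms. If $|\theta_n|\le1/10$, each neighbor $n'=n\pm1$ has $|\theta_{n'}|>1/10$, and we use
$$
2a|\psi_n\psi_{n'}|\le a^{5/4}|\psi_n|^2+a^{3/4}|\psi_{n'}|^2 .
$$
For the other short bonds, and for the long bonds that cross $\theta=1/2$, we use $2|\psi_n\psi_{n'}|\le|\psi_n|^2+|\psi_{n'}|^2$. The total cost is $O(b^{5/4})$ for $|\theta|\le1/10$ and $O(b^{3/4})$ elsewhere.

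The block of $X$ on $\Lambda\setminus S$ is therefore bounded below by a direct sum of tridiagonal chains. They have off-diagonal entries $-b$ and diagonal entries
$$
V(\theta)=2b+4\kappa(\sin^2\pi\theta-\sin^2\pi\theta_*),\qquad\kappa=1-Cb^{3/4}.
$$
Along each chain, $|\theta|$ is monotone. Define
$$
\log\lambda(\theta)=\int_0^1\log|V(\theta)-2b\cos2\pi y|\,dy .
$$
For $|\theta|\le\theta_*$ we have $\lambda=b$. Otherwise $\lambda$ is the larger root of $\lambda+b^2/\lambda=V$, and it increases with $|\theta|$.

Eliminate each chain starting from its largest $|\theta|$. If the previous pivot is at least $\lambda(\theta_n)$, the next is at least $V(\theta_n)-b^2/\lambda(\theta_n)=\lambda(\theta_n)$. By induction, this block has determinant at least $\prod_{n\in\Lambda\setminus S}\lambda(\theta_n)$.

**Sites in $S$.** The function $\chi=(E-h_\phi)^{-1}\mathbf 1$ is bounded, by exponential decay of the resolvent. It satisfies $\chi\ge1/5$ and $X\chi\ge0$. Elimination preserves this last inequality. It also keeps the off-diagonal entries nonpositive and can only increase their moduli.

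After $\Lambda\setminus S$ is eliminated, the entry $(n,n^+)$ has modulus at least $b$ for an ordinary step. For a jump it has modulus at least $b(a/5)^{|k|}$, as is seen by keeping one path in the nonnegative hopping expansion.

Now eliminate $S$ in the direction of $\nu$. The pivot at $n$ is at least this modulus times $\chi_{n^+}/\chi_n$, and these ratios telescope. The $O(N)$ exceptional pivots near the ends of $\Lambda$ are at least $E-E_0$. Letting $\Lambda$ grow gives
$$
\gamma(E)\ge\int_0^1\log\lambda(\theta)\,d\theta-\epsilon|k|\log(5/a).
$$

To estimate the integral, integrate over $\theta$ first. The result is at least $\log\kappa$ for every $y$. Since $4\sin^2\pi\theta_*\le b$, it is at least $\log\kappa+\operatorname{arcosh}(1+b/2)$ for $y\in[\frac14,\frac34]$. The integral thus exceeds $\frac25\sqrt b$ for small $b$. Letting $E\downarrow E_0$ proves (4).

### 3.3 Complete localization

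We construct approximate Bloch waves as in Ref. [8]. Fact (F2) will let us stop after a single scale.

Let $\tau$ be small, let $E\in\Sigma$, and take $\phi,\psi$ from (F3). Unroll the helix by setting, for $z=(k,j)\in\mathbb Z^2$,
$$
\psi(z)=\psi_{k+jN},\qquad\omega_z=(k+jN)\beta,\qquad D(z)=E-2\cos2\pi(\phi+\omega_z).
$$
We call $k$ the column of $z$. The eigenvalue equation bounds $|D(z)\psi(z)|$ by $4\tau$ times the largest value of $|\psi|$ at the four neighbors of $z$. In particular $|D(0)|\le4\tau$, so
$$
|D(z)|\ge16\,\|\omega_z\|\,\|2\phi+\omega_z\|-4\tau. \tag{5}
$$
Call $z$ *resonant* if $\|\omega_z\|\,\|2\phi+\omega_z\|<4\tau$. Given integers $K,M\ge3$, write $|z|=\max(|k|/K,|j|/M)$.

**Lemma 2.** *If the rectangle $|z'-z|\le1$ contains no resonant site, then $|\psi(z)|\le15^{-\min(K,M)}$. If also $|j'|\epsilon\le1/20$ throughout the rectangle, then*
$$
|\psi(z)|\le\max\{15^{-M},(C\tau)^{\lfloor K/3\rfloor}\}.
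$$

*Proof.* Starting from $z$, repeatedly move to a neighbor where $|\psi|$ is largest. By (5), each step inside the rectangle multiplies $|\psi|$ by at least 15. Unless $\psi(z)=0$, the path must leave the rectangle. Since $|\psi|\le1$, the first bound follows.

We have $\|\beta\|,\|2\beta\|>1/5$. Hence, among any three consecutive columns, one satisfies both $\|k\beta\|\ge1/10$ and $\|2\phi+k\beta\|\ge1/10$. Under the extra hypothesis, $|D|\ge1/50$ in that column, so a step from it gains a factor $1/(200\tau)$. The path either takes at least $M$ steps or crosses $K$ columns. ∎

Suppose that $r\in\{3,8\}$ and that $|\psi(z)|\le\eta$ whenever $\big||z|-r\big|\le1/2$. Define $U$ as in (1) from the truncated series
$$
f(x)=\sum_{|z|\le r}\psi(z)e^{2\pi i(k+jN)x},\qquad\text{and put}\quad t=\frac1{20\pi(K+MN)} .
$$
On the strip $|\operatorname{Im}x|\le t$ we have $\|U\|\le CKM$, and (1) holds with error $O(KM\eta)$.

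**Lemma 3.** *Let $P\ge KM$ satisfy*
$$
\eta\le cP^{-4}t^2. \tag{6}
$$
*Then $E$ is subcritical in either of the following cases.*

1. *$\|U(x)\|\ge1/P$ on the line $\operatorname{Im}x=t$.*
2. *$\tau\le\sigma^2\le1$, the frequencies $\omega_z$ with $|z|\le r$ are $d$-separated modulo 1, and $P=CKM(\sigma d)^{-1}e^{C\sigma/d}$.*

*Proof.* In case 1, conjugate $A$ on this line by the determinant-one matrix whose columns are $U$ and $(-\overline{U_2},\overline{U_1})^T/\|U\|^2$. The result has:

- diagonal entries $e^{\pm2\pi i\phi}+O(P^4\eta)$;
- upper entry $O(P^2)$;
- lower entry $O(P^2\eta)$.

A constant diagonal conjugation makes both off-diagonal entries $O(P^2\sqrt\eta)$. Hence $\gamma(E,t)\le CP^2\sqrt\eta<2\pi t$, and (F2) applies.

In case 2, put $m=\lceil3/d\rceil$ and form the average
$$
\frac1m\sum_{|q|<m}\Big(1-\frac{|q|}m\Big)f(x+q\beta)=\sum_{|z|\le r}\psi(z)e^{2\pi i(k+jN)x}\Big(\frac{\sin\pi m\omega_z}{m\sin\pi\omega_z}\Big)^2 .
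$$
The term $z=0$ equals 1. The other terms sum to at most $2e\sum_{q\ge1}(2mqd)^{-2}<1/2$ in modulus. So $|f(x+q\beta)|\ge1/2$ for some $|q|<m$.

On the strip, $A$ is within $C\sigma^2$ of a free transfer matrix $A_*$ with energy in $[-2,2]$. The powers of $A_*$ grow at most linearly. The norm $\sup_{q\ge0}e^{-\sigma q}\|A_*^q\xi\|$ therefore lies between $\|\xi\|$ and $(C/\sigma)\|\xi\|$, and in it $A$ has norm at most $e^{C\sigma}$. This gives $\|A_q\|\le(C/\sigma)e^{C\sigma|q|}$ for both signs of $q$.

Propagating the approximate equation (1) between $x$ and $x+q\beta$ now yields $\|U(x)\|\ge1/P$. This reduces case 2 to case 1. ∎

To use these lemmas, suppose that $\tau\le\sigma^2$ and that all nonzero $z$ with $|z|\le20$ satisfy
$$
\|\omega_z\|\ge d,\qquad\text{and}\qquad\|\omega_z\|\ge4\sigma\ \text{ if }|z|>1. \tag{7}
$$
A resonant site has $\|\omega_z\|<2\sigma$ or $\|2\phi+\omega_z\|<2\sigma$. Within $|z|\le10$, sites of the first kind have $|z|\le1$, and any two sites of the second kind are within distance 1. For $r=3$ or $r=8$, the shell $\big||z|-r\big|\le3/2$ therefore contains no resonant site. Lemma 2 supplies $\eta$, and it remains only to check (6) in case 2 of Lemma 3.

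**Commensurate windings.** Take
$$
\sigma^2=c_1\epsilon\log\epsilon^{-1},\quad Q=\sigma/\epsilon,\quad M=\lceil C_0Q\rceil,\quad K=\Big\lfloor\frac1{2400M\epsilon}\Big\rfloor,\quad d=\epsilon,
$$
with $C_0\ge4$. Let $|z|\le20$. If $k\ne0$, then $\|\omega_z\|\ge1/(60K)-20M\epsilon\ge20M\epsilon$. If $k=0$, then $\|\omega_z\|=|j|\epsilon$. This verifies (7).

For large $N$ we have $Q\ge N^{1/4}$. Hence $P\le e^{CQ}$ and $1/t\le e^Q$, with $C$ independent of $C_0$ and $c_1$. Since $\log\epsilon^{-1}/\sigma=Q/c_1$, the second bound of Lemma 2 gives
$$
\eta\le\max\{15^{-C_0Q},\,e^{-cQ/(C_0c_1)}\}.
$$
Choosing first $C_0$ large and then $c_1$ small proves (6). All of $\Sigma$ is thus subcritical when $\tau\le c_1\epsilon\log\epsilon^{-1}$. With Lemma 1, this completes Theorem 1(c).

**Typical windings.** For $N\in[Y,2Y)$, take
$$
K=M=\lceil10\log Y\rceil,\qquad d=(\log Y)^{-12/5},\qquad \sigma=d/4 .
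$$
For large $Y$, the condition $\Delta\ge(\log N)^5$ implies $\tau\le\sigma^2$. Here $P$ is bounded by a power of $\log Y$, and $\eta=15^{-K}$, so (6) holds.

Condition (7) is automatic for $j=0$. For a given $(k,j)$ with $j\ne0$, it fails only if $N\beta$ lies in one of $|j|$ intervals of length $2d/|j|$. The points $N\beta$ are $1/(3Y)$-separated, so at most $6Yd+|j|$ windings are excluded. The total excluded fraction is $O(K^2d+K^3/Y)$, which tends to zero. This proves Theorem 2.

### 3.4 Localization of most states

We now prove the second inequality in Theorem 1(b). We may take $\delta$ small. By Section 3.3, we may also assume $\tau\ge c_1\epsilon\log\epsilon^{-1}$. Put
$$
K=\Big\lceil\frac{C_0\log N}{\log(1/\tau)}\Big\rceil,\qquad\zeta=\frac{\tau}{\delta^2},\qquad M=\Big\lfloor\frac{\zeta}{5\epsilon}\Big\rfloor .
$$
For large $C_0$ and small $\delta$, the second bound of Lemma 2 is at most $N^{-100}$. If $C_\delta$ is large, our hypothesis on $\Delta$ gives $K\tau\le\delta^3$. Also $K,M\le N$.

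Call $\phi$ *good* if $\|2\phi\|\ge\delta$ and $\|2\phi+k\beta\|\ge2\zeta$ for all $|k|\le5K$. Suppose that the phase given by (F3) is good, and consider the sites with $|z|\le5$.

- For $k\ne0$, both $\|\omega_z\|$ and $\|2\phi+\omega_z\|$ are at least $\zeta$, and the larger is at least $\delta/2$. Such a site is nonresonant, and $|D(z)|\ge4\tau/\delta$.
- For $k=0$ and $|z|\ge3/2$, the two factors are at least $\zeta/4$ and $\delta/2$. Such a site is also nonresonant.

We can therefore truncate with $r=3$ and $\eta=N^{-100}$.

Let $m_0\ge1$ and $m_1$ be the $\ell^2$ norms of the truncated $\psi$ on column 0 and on the other columns. The eigenvalue equation on the other columns gives $m_1\le\delta(m_0+m_1+CN\eta)$, so $m_1\le3\delta m_0$.

The Wronskian $W(x)=\det\big(U(x),\overline{U(\bar x)}\big)$ has mean
$$
2i\sum_{|z|\le3}|\psi(z)|^2\sin2\pi(\phi+\omega_z).
$$
On column 0 the sine has constant sign and modulus at least $\delta$. The mean thus has modulus at least $2(\delta-9\delta^2)m_0^2\ge\delta$.

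By the approximate equation (1), $W(x+\beta)-W(x)=O(N^4\eta)$. Since $W$ has degree $O(N^2)$, its other Fourier coefficients are $O(N^6\eta)$. Hence $|W|\ge\delta/2$ on the strip, which gives $\|U\|\ge N^{-3}$. Case 1 of Lemma 3, with $P=N^3$, shows that $E$ is subcritical.

Every remaining energy lies within $4\tau$ of $2\cos2\pi\phi$ for a phase that is not good. These phases are covered by the set $\|2\phi\|<2\delta$ and by $O(K)$ intervals of length $2\zeta$ on which $\|2\phi\|\ge\delta$.

The hops have total norm at most $4\tau$. The $\mathcal N$-measure of an energy interval is therefore at most that of its $4\tau$-enlargement for $a=b=0$. Where $\|2\phi\|\ge\delta$, an energy change of $8\tau$ moves the phase by at most $\tau/\delta\le\zeta$. The remaining energies thus have measure $O(\delta+K\zeta)=O(\delta)$. Equation (2) gives $p\ge1-O(\delta)$, and rescaling $\delta$ finishes the proof.

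### 3.5 Delocalization of most states

It remains to prove the first inequality in Theorem 1(b). Fix a small $\delta$. In this subsection $c$ and $C$ may also depend on $\delta$. By Theorem 1(a), we may assume that $a$ and $b$ are below any fixed constant.

Call an energy in $(-2,2)$ *regular* if it is farther than $\delta$ from $\pm2$ and from $\pm2\cos\pi\beta$. If $2\cos2\pi\phi$ is regular, then $\|2\phi\|\ge c$ and $\|2\phi\pm\beta\|\ge c$.

**Lemma 4.** *For small $a$, every interval of regular energies of length $\delta b$ contains an interval of length $g=a^{C/a}$ that is disjoint from $\Sigma^0$.*

*Proof.* The solutions of $2\phi_k+k\beta\equiv0$ with $C_0/a\le k\le2C_0/a$ are $O(a/C_0)$-dense. For large $C_0$, we can choose one with $E_k=2\cos2\pi\phi_k$ in the middle third of the interval.

Let $\phi=\phi_k+\xi$, where $|\xi|\le a^{3/2}$, and let $|E-E_k|\le a^{3/2}$. Put $D_n=E-2\cos2\pi\theta_n$ and $\Lambda=[-8k,9k]$. On $\Lambda\setminus\{0,k\}$,
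$$
|D_n|\ge16\|n\beta\|\,\|(n-k)\beta\|-Ca^{3/2}\ge ca ,
$$
because one of the two factors is at least $\|k\beta\|/2\ge c$. By regularity, of any two adjacent sites at least one has $|D_n|\ge c$. This includes the neighbors of $0$ and $k$.

The hopping expansion of the resolvent $G$ of $h^0_\phi$ on $\Lambda\setminus\{0,k\}$ thus gains a factor $Ca$ in every two steps. For $n'$ adjacent to $0$ or $k$, it gives
$$
|G(n,n')|\le C(Ca)^{\lfloor|n-n'|/2\rfloor}.
$$

The reflection $n\mapsto k-n$ reverses $\xi$. The Schur complement of $E-h^0_\phi$ on $\{0,k\}$ therefore has diagonal entries $R(\xi,E)$ and $R(-\xi,E)$, where
$$
R=D_0-a^2\,[G(1,1)+G(-1,-1)].
$$
The difference $R-D_0$ and its first derivatives are $O(a^2)$. By Cramer's rule, the off-diagonal entry has modulus $a^2|G(1,k-1)|\ge(a/5)^k$.

Choose $E_*=E_k+O(a^2)$ with $R(0,E_*)=0$. Since $R$ is monotone in $\xi$, we have $R(\xi,E_*)R(-\xi,E_*)\le0$. For $|E-E_*|\le a^{3k}$, the determinant is then at most $Ca^{3k}-(a/5)^{2k}$. The inverse of the Schur complement has norm at most $a^{-3k}$.

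Suppose that such an $E$ lies in $\Sigma^0$, and take $\phi,\psi$ from (F3). Then $|D_0|\le2a$, so $|D_{\pm1}|\ge c$ and $|\psi_{\pm1}|\le Ca$. This improves the first bound to $|D_0|\le Ca^2$. After reflecting the chain if necessary, $\phi=\phi_k+O(a^2)$.

The pair $(\psi_0,\psi_k)$ now solves the Schur system with a boundary source of size $O((Ca)^{4k-1})$. This forces $|\psi_0|<1$, a contradiction. ∎

The next lemma turns growth at one finite scale into positivity of $\gamma$. It combines the complex-line method of Ref. [24] with the avalanche principle [25]. Let $m_*$ be the least power of 2 above $e^{(\log N)^3}$.

**Lemma 5.** *Let $N$ be large, $\tau\le1$ and $|E|\le6$. If $\|A_{m_*}(0)\|\ge e^{m_*/N}$, then $\gamma(E)>0$.*

*Proof.* Put $\Gamma_m=m^{-1}\log\sup_{x\in\mathbb R}\|A_m(x)\|$. Along powers of 2 up to $m_*$, this quantity is nonincreasing and lies in $[1/N,C]$. Hence some $m\in[\sqrt{m_*},m_*/2]$ satisfies
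$$
\Gamma_{2m}\ge(1-\xi)\Gamma_m,\qquad \xi=C/(\log N)^2 .
$$
Write $\Gamma=\Gamma_m$ and $R=N^{-3}$. The entries of $A_m$ are trigonometric polynomials of degree at most $mN$. Therefore
$$
\log\|A_m(x)\|\le m(\Gamma+2\pi N|\operatorname{Im}x|)\le(1+\xi)m\Gamma\qquad\text{for }|\operatorname{Im}x|\le6R .
$$

A shift of $x$ by $\beta$ changes $\log\|A_{2m}\|$ by at most $C$. The orbit of a maximizer thus supplies $O(N^3)$ real points, with spacing at most $R$, at which $\log\|A_{2m}\|\ge2(1-2\xi)m\Gamma$.

We use Cartan's estimate [26] in the following form. Suppose that $F$ is analytic and $|F|\le e^{B}|F(x_0)|$ on the disc of radius $6R$ about $x_0$. Then $|F|\ge e^{-CB\log N}|F(x_0)|$ on the disc of radius $R$, outside discs whose radii sum to at most $RN^{-4}$.

Apply this at each of our points to the largest entry of $A_{2m}$, with $B=O(\xi m\Gamma)$. Some line $\operatorname{Im}x=t\in(0,R/2)$ avoids all the exceptional discs. On this entire line,
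$$
\log\|A_{2m}\|\ge1.9\,m\Gamma,\qquad0.89\,m\Gamma\le\log\|A_m\|\le1.01\,m\Gamma .
$$

Consider the singular value decompositions of consecutive blocks $A_m$. The leading output vector of one block and the leading input vector of the next have overlap at least $\frac12e^{-0.12m\Gamma}$. A unit vector with at least half this overlap is expanded by at least $\frac14e^{0.77m\Gamma}$. It is also mapped within angle $O(e^{-1.6m\Gamma})$ of the next leading output vector, so the argument can be repeated.

By induction, $\gamma(E,t)\ge0.7\,\Gamma$. Finally, (F2) gives $\gamma(E)\ge0.7/N-2\pi Nt>0$. ∎

We now combine the two lemmas in three steps. Put
$$
\ell=1/\epsilon\in[\sqrt N,3N],\qquad\mu=e^{-\ell^{0.8}} .
$$
If $\Delta\le c_\delta\log N/\log\log N$ with $c_\delta$ small, then $g\ge\ell^{-1/50}$.

Call $E$ *admissible* if all of $[E-2b,E+2b]$ is regular. Comparison with $a=b=0$ shows that the other energies have $\mathcal N$-measure $O(\sqrt\delta)$, with an absolute constant.

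**Barriers.** For admissible $E$, Lemma 4 gives a gap of $\Sigma^0$ on each side of $E$, at distance between $(2-2\delta)b$ and $(2-\delta)b$. The local energy $E-2b\cos2\pi N(x+m\beta)$ moves by at most $\epsilon$ per site. It crosses each of these gaps twice in every period $\ell$.

In each crossing, call the site closest to the gap center a *barrier site*. On the stretch of half-length $g\ell/8$ around it, the local energy stays within $g/4$ of that center. On this stretch, $\hat h_x-E$ therefore agrees with a whole-line operator whose inverse has norm at most $4/g$.

By the Combes–Thomas estimate [27], that inverse has matrix elements at most $(C/g)e^{-cg|m-m'|}$. Cutting off any sequence $u$ at the ends of the stretch gives, at its barrier site $m$,
$$
|u_m|\le e^{-\ell^{0.9}}\max_{\rm stretch}|u|+\ell\,\|(\hat h_x-E)u\|. \tag{8}
$$

**Location of the zeros of $\gamma$.** Let $\mathcal E$ be the set of eigenvalues of the restrictions of $\hat h_0$ to subintervals of $[0,m_*]$. It has $O(m_*^3)$ elements. Suppose that an admissible $E$ is at distance at least $\mu$ from $\mathcal E$.

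Choose one barrier site in each period, $m_0<m_1<\cdots$, all in $[0,m_*]$. For a solution of $\hat h_0u=Eu$, the resolvent on $(m_{q-1},m_{q+1})$ bounds $|u|$ there by $2\mu^{-1}$ times its larger endpoint value. Equation (8) then gives
$$
|u_{m_q}|\le\mu\max(|u_{m_{q-1}}|,|u_{m_{q+1}}|).
$$
The solution with $u_{m_0}=0$ and $u_{m_0+1}=1$ has $|u_{m_1}|\ge\mu/2$. By induction, it grows by at least a factor $1/\mu$ in each later period. Hence
$$
\|A_{m_*}(0)\|\ge e^{cm_*\ell^{-0.2}}\ge e^{m_*/N},
$$
and Lemma 5 gives $\gamma(E)>0$.

The admissible zeros of $\gamma$ are thus covered by $O(m_*^3)$ intervals $I=[E-2\mu,E+2\mu]$ with admissible centers $E$.

**Weight of these intervals.** We use a Wegner-type argument [28], starting from
$$
\mathcal N(I)=\int_0^1\langle\delta_0,1_I(\hat h_x)\delta_0\rangle\,dx .
$$
The phases with $|\cos2\pi Nx|>1-2\delta$ contribute $O(\sqrt\delta)$ to the union of all the intervals, again with an absolute constant.

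For any other $x$, site 0 lies between two consecutive barrier sites, one for each gap. On the interval $\Lambda$ strictly between them, $\sin2\pi N(x+m\beta)$ has constant sign and modulus at least $c$. Since $bN$ is large, every eigenvalue of the restriction $\hat h_{x,\Lambda}$ is monotone in $x$, with speed at least 1.

The interval $\Lambda$ has length at most $\ell$, and it is piecewise constant in $x$ with $O(N\ell)$ pieces. The set of $x$ for which $\hat h_{x,\Lambda}$ has an eigenvalue within $\sqrt\mu$ of $E$ therefore has measure $O(N^3\sqrt\mu)$.

For the remaining $x$, let $u$ be a unit vector in the range of $1_I(\hat h_x)$. By (8), $u$ is $O(\ell\mu)$ at both barrier sites. Thus $\|(\hat h_{x,\Lambda}-E)u|_\Lambda\|\le C\ell\mu$, which gives $|u_0|\le C\ell\sqrt\mu$. Hence $\langle\delta_0,1_I(\hat h_x)\delta_0\rangle\le C\ell^2\mu$.

Summing over the intervals and using (2), we obtain
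$$
p\le O(\sqrt\delta)+Cm_*^3N^3\sqrt\mu .
$$
The last term tends to zero as $N\to\infty$. Rescaling $\delta$ completes the proof of Theorem 1. ∎

### 3.6 Comparison with finite chains

The horizontal boundary reported in Ref. [5] cannot persist on the infinite chain. Even at $N=377$, Herman's bound excludes localized states for $\Delta<2J_N$. Theorem 1(a) shows that the boundary eventually fails for every $J_N>0$.

A heuristic explanation of the numerical observation is as follows. For $N=377$ we have $\epsilon\approx1.2\times10^{-3}$. A chain of 2584 sites has fewer than seven turns, and across them the potential phase drifts by less than one percent of a period. The sample therefore behaves like a few coupled copies of one AA chain. A full period of the drift requires about $N/\epsilon\approx3\times10^5$ sites.

The Fibonacci peak found in Ref. [6] points in the same direction as our theorems.

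## 4 Conclusion

We have shown that a Fibonacci winding widens the mixed regime of the helical AA chain. Most states localize on the scale $\Delta\asymp\log N/\log\log N$, while states near the ground-state energy remain extended up to $\Delta\asymp N/\log N$. A typical winding is completely localized once $\Delta\ge(\log N)^5$. At fixed $\Delta$, Eq. (3) gives the exact limit of the dual Lyapunov exponent.

Three questions remain open here. We have not evaluated the constants, so the theorems give no numerical thresholds at a particular $N$. For the strength at which the very first localized state appears, we prove only that it diverges and is $O(\log N/\log\log N)$. Finally, we show that the extended spectrum is continuous, but we do not address its absolute continuity.

## References

1. P. W. Anderson, Phys. Rev. **109**, 1492 (1958).
2. S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).
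3. S. Jitomirskaya, Ann. Math. **150**, 1159 (1999).
4. J. Biddle, D. J. Priour Jr., B. Wang and S. Das Sarma, Phys. Rev. B **83**, 075105 (2011).
5. T. Yildiz and B. Tanatar, *Localization properties of a disordered helical chain*, arXiv:2512.19170.
6. T. Yildiz, B. Tanatar and B. Hetényi, *Localization transitions in a half-filled helical Aubry-André model*, arXiv:2605.18064.
7. J. Bourgain and S. Jitomirskaya, Invent. Math. **148**, 453 (2002).
8. A. Avila and S. Jitomirskaya, J. Eur. Math. Soc. **12**, 93 (2010).
9. X. Li, Z. Wang, J. You and Q. Zhou, arXiv:2606.29154.
10. C. A. Marx, L. H. Shou and J. L. Wellens, arXiv:1509.05279.
11. M. Herman, Comment. Math. Helv. **58**, 453 (1983).
12. J. Bourgain, J. Anal. Math. **88**, 221 (2002).
13. A. Fedotov and F. Klopp, Commun. Math. Phys. **227**, 1 (2002).
14. E. Gottlob, D. S. Borgnia, R.-J. Slager and U. Schneider, arXiv:2407.07049.
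15. J. Avron and B. Simon, Duke Math. J. **50**, 369 (1983); J. Puig, Nonlinearity **19**, 355 (2006).
16. J. Bourgain and S. Jitomirskaya, J. Stat. Phys. **108**, 1203 (2002).
17. A. Avila, Acta Math. **215**, 1 (2015).
18. A. Avila, arXiv:2308.11071; L. Ge, arXiv:2306.16376, Theorem 1.1.
19. L. H. Eliasson, Commun. Math. Phys. **146**, 447 (1992).
20. A. Avila and S. Jitomirskaya, Ann. Math. **170**, 303 (2009).
21. R. Johnson, J. Differential Equations **61**, 54 (1986).
22. F. Delyon, J. Phys. A **20**, L21 (1987).
23. A. Avila, J. You and Q. Zhou, Duke Math. J. **166**, 2697 (2017); S. Jitomirskaya and I. Kachkovskiy, Math. Res. Lett. **23**, 431 (2016).
24. E. Sorets and T. Spencer, Commun. Math. Phys. **142**, 543 (1991).
25. M. Goldstein and W. Schlag, Ann. Math. **154**, 155 (2001).
26. B. Ya. Levin, *Lectures on Entire Functions* (AMS, 1996), Lecture 11.
27. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
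28. F. Wegner, Z. Phys. B **44**, 9 (1981).
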